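\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\Cc{{\cal C}}
\def\Kc{{\cal K}}
\def\Vc{{\cal V}}
\def\Ec{{\cal E}}
\def\Om{\Omega}
\def\eps{\varepsilon}
\def\x{\times}
\def\1{\mathbf{1}}
\def\xr{{\rm x}}
\def\vr{{\rm v}}
\def\Zr{{\rm Z}}
\def\Tr{{\rm Tr}}
\def\osc{{\rm osc}}
\def\ef{\mathfrak{e}}
\def\Ds{\mathsf{D}}
\def\Qs{\mathsf{Q}}
\def\Ps{\mathsf{P}}

\title{Everywhere differentiability for uniformly parabolic path-dependent PDEs}
\author{Claude}
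\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fully nonlinear, uniformly parabolic path-dependent PDEs whose data are only Lipschitz for the uniform norm. No convexity is assumed. We prove that the approximate viscosity solution is differentiable at every point, along continuous perturbations of the path at the parabolic scale. The derivative is Dupire's vertical derivative when the data do not distinguish a small jump from a steep ramp, and it is continuous when their memory has no atom. We deduce a first order functional It\^o formula, with the same integrand for all continuous semimartingales with absolutely continuous bracket. This answers, at the first order, a question of Bouchard, Loeper and Tan on the regularizing effect of uniform ellipticity. The Lipschitz condition cannot be replaced by a weaker modulus of continuity.
\end{abstract}

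\section{Introduction}

This paper is concerned with the regularity of the solution to the path-dependent PDE (PPDE)
\begin{equation}\label{eq:PPDE}
-\partial_t\vr(t,\xr)-F\big(t,\xr,\vr(t,\xr),\nabla_\xr\vr(t,\xr),\nabla^2_\xr\vr(t,\xr)\big)=0,\qquad \vr(T,\cdot)=g,
\end{equation}
when $F$ is uniformly elliptic in its last argument. Here $\xr$ is an $\R^d$--valued path on $[0,T]$ and the derivatives are those of Dupire \cite{dupire,CF}. Such equations describe the values of non-Markovian control problems and games, and the prices of path-dependent options under model uncertainty. In the last case, $\nabla_\xr\vr$ is the candidate hedging strategy, and one needs to know that it exists and that it appears in an It\^o formula.

\vspace{0.5em}

Classical solutions are available for semilinear equations with smooth data \cite{PW}. For general equations, several notions of viscosity solution have been developed, see \cite{EKTZ,ETZ,CR,Zhou,TZ}. We use the approximate viscosity solutions of Bouchard, Loeper and Tan \cite{BLT}, which are limits of solutions to finite dimensional equations with frozen paths. The standard hypothesis in much of this literature is that the data are Lipschitz for the uniform norm. It covers lookback, Asian and discretely monitored payoffs.

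\vspace{0.5em}

Much less is known about derivatives. In \cite{BLTito,BLT}, the vertical derivative is shown to inherit the regularity of $C^{1+\alpha}$ data. Apart from the semilinear case, this requires that $F$ does not depend on the path, that it is concave or convex in the Hessian unless $d\le2$, and that $g$ satisfies an algebraic structure condition. These results do not rely on ellipticity, and whether uniform ellipticity regularizes the solution is left open in \cite{BLT}. Bouchard and Tan \cite{BT} obtained classical solutions for linear equations which depend on the path through its current value and one running integral. For semilinear equations, there are also results that hold almost surely under a reference measure: the path regularity theorem of Ma and Zhang \cite{MZ}, and the punctual differentiability of Ren, Touzi and Zhang \cite{RTZ}.

\vspace{0.5em}

In finite dimension, first order regularity comes from the Krylov--Safonov estimate, see \cite{Wang}. The obstacle to a similar approach is that the uniform norm is critical for the parabolic scaling. During a time $r^2$, a diffusion moves by an amount of order $r$. A change of this size in the recent past may modify $\vr$ by an amount of order $r$, which is as large as the linear term that we are looking for. The equation is therefore not a small perturbation of a Markovian one, at any scale. There is no Liouville theorem either: the conditional expectation of $\sin(W_1)$ is a non-constant, bounded and Lipschitz solution to the path-dependent heat equation on $[0,\infty)$.

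\vspace{0.5em}

We show that regularization takes place nevertheless. Let $F$ be uniformly elliptic, with no convexity or structure condition, and let $F$ and $g$ be Lipschitz for the uniform norm. Our main result, Theorem \ref{thm:main}, states that at \emph{every} $(t,\xr)$ with $t<T$ there is a vector $\Zr(t,\xr)$ such that
$$
\vr\big(t+r^2,\;\xr\mbox{ continued after $t$ by }r\eta_{\cdot/r^2}\big)=\vr(t,\xr)+r\,\Zr(t,\xr)\cdot\eta_1+o(r)
$$
for every continuous path $\eta$ starting from $0$. To first order, the solution forgets the shape of the continuation and only retains its increment. Since there is no exceptional set, the same $\Zr$ gives an It\^o formula under all semimartingale laws with absolutely continuous bracket, although these laws may be mutually singular or degenerate (Theorem \ref{thm:ito}). Theorem \ref{thm:dupire} identifies $\Zr$ with Dupire's derivative, in particular for lookback and drawdown payoffs. It also shows that $\nabla_\xr\vr$ is continuous for data that are Lipschitz in $L^1(\lambda)$, where $\lambda$ is any finite measure without atoms. The examples of Section \ref{subsec:examples} show that these statements cannot be improved in several natural directions. We do not study second order derivatives.

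\vspace{0.5em}

The proof does not use the Krylov--Safonov theory. We run the process generated by the linearized equation. The full gradient of the solution with respect to the path is a measure of bounded mass, and the vertical derivative is its atom at the current time. Along the linearized process, the drift of this atom is paid for by the growth of the mass left in the past. The vertical derivative is thus a quasimartingale, and it is almost constant on all but boundedly many time scales. By ellipticity, the process follows any given path with a probability that is bounded from below, uniformly over the scales. This converts an estimate in mean into an estimate along every path.

\vspace{0.5em}

Several ingredients come from earlier work. Integrating the differentiated equation against the law of the linearized process is the nonlinear adjoint method of Evans \cite{Evans}, see also the work of Evans and Smart \cite{ES} on the everywhere differentiability of infinity harmonic functions. For BSDEs driven by a given diffusion, the bound on the conditional variation of the gradient is due to Ma and Zhang \cite{MZ}. The lower bound on tubes is a discrete form of the support theorem \cite{SV}, and counting the bad scales is in the spirit of \cite{Cheeger}.

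\vspace{0.5em}

The results are stated in Section \ref{sec:results}. Section \ref{sec:apriori} contains the a priori estimates, which are derived on a smooth monotone scheme. The main theorems are proved in Section \ref{sec:proofs}.

\section{Approximate viscosity solutions and their regularity}\label{sec:results}

\subsection{Preliminaries}

Let $\Om$ be either the space $C([0,T])$ of continuous paths or the space $D([0,T])$ of c\`adl\`ag paths, with values in $\R^d$. It is endowed with the uniform norm $\|\cdot\|$, and $\xr_{t\wedge}$ is the path $\xr$ stopped at $t$. A map on $[0,T]\x\Om$ is non-anticipative if its value at $(t,\xr)$ only depends on $(t,\xr_{t\wedge})$. For $\theta>0$, we denote by $\Cc_\theta$ the space of continuous paths $\eta$ on $[0,\theta]$ with $\eta_0=0$, extended by $\eta_\theta$ after $\theta$. We set
$$
(\xr\oplus_t\eta)_s:=\xr_{s\wedge t}+\eta_{(s-t)^+},\qquad \osc(\eta,\varrho):=\sup_{|s-s'|\le\varrho}|\eta_s-\eta_{s'}|.
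$$
Let $\S^d$ be the space of symmetric $d\x d$ matrices. The following is in force throughout the paper.

\begin{Assumption}\label{ass:main}
The map $F:[0,T]\x\Om\x\R\x\R^d\x\S^d\to\R$ is non-anticipative, $g:\Om\to\R$, and there are constants $0<\nu\le L$ such that the following hold for all values of the arguments.

\noindent{\rm (i)} $|g(0)|+|F(t,0,0,0,0)|\le L$, and $s\mapsto F(s,\xr_{t\wedge},y,z,\gamma)$ is continuous on $[t,T]$.

\noindent{\rm (ii)} $|g(\xr)-g(\xr')|\le L\|\xr-\xr'\|$, and
$$
|F(t,\xr,y,z,\gamma)-F(t,\xr',y',z',\gamma)|\le L\Big(\|\xr-\xr'\|(1+|z|+|\gamma|)+|y-y'|+|z-z'|\Big).
$$
{\rm (iii)} $\nu\,\Tr[\gamma']\le F(t,\xr,y,z,\gamma+\gamma')-F(t,\xr,y,z,\gamma)\le L\,\Tr[\gamma']$ whenever $\gamma'\ge0$.
\end{Assumption}

This includes the Isaacs operators
$$
\inf_a\sup_b\Big\{\frac12\Tr\big[\sigma\sigma^\top(t,\xr,a,b)\gamma\big]+\beta(t,\xr,a,b)\cdot z+f(t,\xr,y,a,b)\Big\},
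$$
with $\sigma$ uniformly non-degenerate, $(\sigma,\beta)$ bounded, and coefficients that are Lipschitz in $(\xr,y)$ and continuous in time, uniformly in the controls. The letters $C,c$ denote positive constants that depend only on $(d,T,\nu,L)$ and may change from line to line.

\subsection{Definition of approximate viscosity solutions}

We use the construction of \cite{BLT}, in a form where the past is a parameter. A \emph{problem} with horizon $\theta\in(0,T]$ is a pair $P=(F,g)$, defined on $[0,\theta)$ and $\Cc_\theta$ in place of $[0,T]$ and $\Om$, such that $F$ is non-anticipative, items (ii)--(iii) of Assumption \ref{ass:main} hold, and
$$
K(P):=1+|g(0)|+\sup_s|F(s,0,0,0,0)|<\infty.
$$
To $(t,\xr)\in[0,T)\x\Om$ corresponds the shifted problem $P^{t,\xr}$, with horizon $T-t$ and data
$$
F^{t,\xr}(s,\eta,\cdot):=F(t+s,\xr\oplus_t\eta,\cdot),\qquad g^{t,\xr}(\eta):=g(\xr\oplus_t\eta).
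$$
It satisfies $K(P^{t,\xr})\le C(1+\|\xr\|)$. Given $\ef:\Cc_\theta\to\R_+$, two problems are \emph{$\ef$-close} if
$$
|g-g'|(\eta)\le\ef(\eta)\quad\mbox{and}\quad|F-F'|(s,\eta,y,z,\gamma)\le\ef(\eta)(1+|z|+|\gamma|)
$$
for all values of the arguments.

\vspace{0.5em}

A problem is \emph{cylindrical} if there are nodes $0=\tau_0<\dots<\tau_n=\theta$ such that $g$ depends only on $[\eta]_n$, where $[\eta]_i:=(\eta_{\tau_j})_{j\le i}$, and $F(s,\eta,\cdot)=F_i(s,[\eta]_i,\cdot)$ for $s\in[\tau_i,\tau_{i+1})$, with $F_i$ continuous up to $s=\tau_{i+1}$. One then solves, by backward induction on $i$,
\begin{equation}\label{eq:cascade}
-\partial_su_i-F_i\big(s,[\eta]_i,u_i,Du_i,D^2u_i\big)=0\quad\mbox{on }[\tau_i,\tau_{i+1})\x\R^d,
\end{equation}
with $u_i(\tau_{i+1},[\eta]_i,x)=u_{i+1}(\tau_{i+1},([\eta]_i,x),x)$, starting from $u_n=g$. These equations do not depend on the space variable $x$, and have unique continuous viscosity solutions with linear growth, see \cite[Section 8]{CIL} and \cite[Proposition 2.5]{BLT}. We write $u(s,\eta):=u_i(s,[\eta]_i,\eta_s)$ and call $\Vc(P):=u(0,0)$ the value of $P$.

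\vspace{0.5em}

A sequence $(P^n)$ of cylindrical problems \emph{approximates} $P$ if there are $M\ge0$ and $\eps_n\to0$ such that $P^n$ and $P$ are $\big(\eps_n+M\osc(\cdot,\eps_n)\big)$-close. For instance, given a grid $\pi=(\tau_i)$ with mesh $|\pi|$, let $\Pi$ be the linear interpolation at its nodes, and freeze $P^{t,\xr}$ by considering
\begin{equation}\label{eq:frozen}
g^{t,\xr}(\Pi\eta)\qquad\mbox{and}\qquad F^{t,\xr}\big(s,(\Pi\eta)_{\tau_i\wedge},\cdot\big),\quad s\in[\tau_i,\tau_{i+1}).
\end{equation}
These problems approximate $P^{t,\xr}$ as $|\pi|\to0$. The next result is proved in Section \ref{subsec:conv}.

\begin{Proposition}\label{prop:exist}
If $(P^n)$ approximates $P^{t,\xr}$, then $\Vc(P^n)$ has a limit $\vr(t,\xr)$, which does not depend on the sequence. Set $\vr(T,\cdot):=g$. Then:

\noindent{\rm (i)} If $P^{t,\xr}$ and $P^{t,\xr'}$ are $\delta$-close for a constant $\delta$, then $|\vr(t,\xr)-\vr(t,\xr')|\le C\delta$.

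\noindent{\rm (ii)} For all $\xr,\xr'\in\Om$ and $0\le t\le t+s\le T$,
\begin{equation}\label{eq:lip}
|\vr(t,\xr)-\vr(t,\xr')|\le C\|\xr_{t\wedge}-\xr'_{t\wedge}\|,\qquad|\vr(t+s,\xr_{t\wedge})-\vr(t,\xr)|\le C(1+\|\xr\|)\sqrt s.
\end{equation}
\end{Proposition}

\begin{Definition}
The map $\vr$ is the approximate viscosity solution of \eqref{eq:PPDE}.
\end{Definition}

\begin{Remark}\label{rem:def}
{\rm (i) If $\xr$ is continuous, the frozen equations of \cite[Section 2.2]{BLT}, shifted at $(t,\xr)$, approximate $P^{t,\xr}$. On continuous paths, $\vr$ is therefore the $\pi$-approximate viscosity solution of \cite[Definition 2.6]{BLT}, for every choice of the grids. For Bellman equations, it is the value function of the associated control problem, see \cite[Proposition 2.9]{BLT}.

(ii) Let $(P^n)$ approximate $P^{t,\xr}$, and let $u^n$ be the corresponding solutions. Then $u^n(s,\eta)$ is the value of $P^n$ shifted at $(s,\eta)$, and these shifted problems approximate $P^{t+s,\xr\oplus_t\eta}$. Hence
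\begin{equation}\label{eq:flow}
u^n(s,\eta)\longrightarrow\vr(t+s,\xr\oplus_t\eta),\qquad(s,\eta)\in[0,T-t]\x\Cc_{T-t}.
\end{equation}}
\end{Remark}

\subsection{Main results}

For $\eta\in\Cc_1$ and $0<r^2\le T-t$, we set $\eta^r_s:=r\eta_{s/r^2}$ and
$$
\delta_r\vr(t,\xr;\eta):=\frac{\vr(t+r^2,\xr\oplus_t\eta^r)-\vr(t,\xr)}{r}.
$$

\begin{Theorem}\label{thm:main}
Let Assumption \ref{ass:main} hold.

\noindent{\rm (i)} There is a non-anticipative map $\Zr:[0,T)\x\Om\to\R^d$, with $|\Zr|\le C$, such that
\begin{equation}\label{eq:main}
\lim_{r\downarrow0}\;\sup_{\eta\in\Kc}\big|\delta_r\vr(t,\xr;\eta)-\Zr(t,\xr)\cdot\eta_1\big|=0
\end{equation}
for every $(t,\xr)\in[0,T)\x\Om$ and every compact set $\Kc\subset\Cc_1$.

\noindent{\rm (ii)} Given such a set $\Kc$ and $\eps_0,K>0$, there is $N_0=N_0(\Kc,\eps_0,K,d,T,\nu,L)$ such that, whenever $\|\xr\|\le K$, one has
$$
\inf_{z\in\R^d}\;\sup_{\eta\in\Kc}\big|\delta_r\vr(t,\xr;\eta)-z\cdot\eta_1\big|\le\eps_0
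$$
for all but at most $N_0$ of the scales $r=2^{-j}\le\sqrt{T-t}$, $j\ge0$.
\end{Theorem}

The map $\Zr$ is defined path by path. It need not be continuous, so that the It\^o formula of \cite{BLTito} does not apply. We obtain the following instead, in which the quadratic variation is understood as in \cite{RV}.

\begin{Theorem}\label{thm:ito}
Let Assumption \ref{ass:main} hold, and let $X$ be a continuous semimartingale whose bracket is absolutely continuous in time. Then $\Zr(\cdot,X)$ is predictable and
\begin{equation}\label{eq:ito}
\vr(t,X)=\vr(0,X)+\int_0^t\Zr(s,X)\cdot dX_s+A_t,\qquad t\le T,
\end{equation}
where $A$ is continuous, adapted, and has zero quadratic variation:
$$
\frac1\eps\int_0^{T-\eps}|A_{s+\eps}-A_s|^2ds\longrightarrow0\quad\mbox{in probability, as }\eps\downarrow0.
$$
If $X$ is a local martingale and $\vr(\cdot,X)$ is a supermartingale, then $A$ is non-increasing.
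\end{Theorem}

\begin{Remark}
{\rm In the uncertain volatility model $F=\sup_a\frac12\Tr[\sigma\sigma^\top(t,\xr,a)\gamma]$, the dynamic programming principle makes $\vr(\cdot,X)$ a supermartingale for each controlled process $X$. Thus $\vr(0,X)+\int_0^T\Zr(s,X)\cdot dX_s\ge g(X)$ in all the models at once. The existence of some super-hedging strategy is known in great generality, see \cite{NN}. The point here is that it is the derivative of the price, for every Lipschitz payoff. This was shown in \cite[Section 3.2]{BLTito} for a class of $C^{1+\alpha}$ payoffs.}
\end{Remark}

We now turn to Dupire's derivative. When $\Om=D([0,T])$, $\nabla_\xr\vr(t,\xr)$ is the derivative at $w=0$ of $w\in\R^d\mapsto\vr(t,\xr+w\1_{[t,T]})$, if it exists. It involves the values of the data on discontinuous paths, which the equation along continuous paths does not see. A compatibility condition is therefore needed. Given $(t,\xr)$, we compare a jump with a ramp of duration $\delta$:
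$$
\xr^{w,0}:=\xr_{t\wedge}+w\1_{[t,T]},\qquad\xr^{w,\delta}_s:=\xr_{s\wedge t}+w\min\big\{1,(s-t)^+/\delta\big\}.
$$

\begin{Theorem}\label{thm:dupire}
Let Assumption \ref{ass:main} hold and $\Om=D([0,T])$. Let $\kappa:\R_+\to\R_+$ be non-decreasing, with $\kappa(0+)=0$.

\noindent{\rm (i)} Fix $(t,\xr)$ with $t<T$. Assume that, for all small $\delta>0$ and $w\in\R^d$,
\begin{equation}\label{eq:J}
P^{t+\delta,\xr^{w,0}}\mbox{ and }P^{t+\delta,\xr^{w,\delta}}\mbox{ are }\kappa(\delta)\big(|w|+\sqrt\delta\big)\mbox{-close}.
\end{equation}
Then $\nabla_\xr\vr(t,\xr)$ exists and is equal to $\Zr(t,\xr)$.

\noindent{\rm (ii)} Let $0\le T_1<T_2\le T$. Assume that, whenever $\xr=\xr'$ outside of an interval $[a,b)\subset[T_1,T_2)$,
\begin{equation}\label{eq:noatom}
\begin{aligned}
|g(\xr)-g(\xr')|&\le\kappa(b-a)\|\xr-\xr'\|,\\
|F(s,\xr,y,z,\gamma)-F(s,\xr',y,z,\gamma)|&\le\kappa(b-a)\|\xr-\xr'\|(1+|z|+|\gamma|),\quad s\ge b.
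\end{aligned}
\end{equation}
Then $\nabla_\xr\vr$ exists on $[T_1,T_2)\x\Om$ and is equal to $\Zr$. For all $T_2'<T_2$ and $K>0$, it is uniformly continuous on $[T_1,T_2']\x\{\|\xr\|\le K\}$ for the distance $|t-t'|+\|\xr_{t\wedge}-\xr'_{t'\wedge}\|$.
\end{Theorem}

\begin{Example}
{\rm Let $\lambda$ be a finite measure on $[0,T]$.

(i) Suppose that the data at time $s$ are Lipschitz functions of $\xr_s$, of $\int_{[0,s]}\xr\,d\lambda$, and of the running maxima, minima and maximal drawdowns of the coordinates of $\xr$. Then \eqref{eq:J} holds if $0<t<T$, $\lambda(\{t\})=0$ and $\xr$ is continuous at $t$. Indeed, replacing the jump by the ramp changes the integral by at most $|w|\lambda([t,t+\delta))$, and does not affect the other quantities after $t+\delta$.

(ii) Suppose that the data at time $s$ are Lipschitz for the seminorm $|\xr_s|+\int_{[0,s]}|\xr|\,d\lambda$. Then \eqref{eq:noatom} holds if $\lambda$ has no atom in $[T_1,T_2)$. Thus, for uniformly elliptic equations, the Lipschitz bound in \cite[Assumption 3.1]{BLT} alone gives a continuous vertical derivative on such intervals. The differentiability of $g$, the structure conditions and the concavity of $F$ are not needed.}
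\end{Example}

\subsection{Optimality of the results}\label{subsec:examples}

Ellipticity cannot be dropped: for $F=0$ and $g=|\xr_T|$, the solution is $|\xr_t|$. In the examples below, $d=1$ and $F=\gamma/2$, so that $\vr(t,\xr)=\E[g(\xr\oplus_tW)]$ for a Brownian motion $W$. Let $r_1^2\le T$ and $0<r_{k+1}\le r_k/2$, let $\bar\xr_k$ be the mean of $\xr$ over $[r_k^2/2,r_k^2]$, and consider
\begin{equation}\label{eq:ex}
g(\xr):=\sum_{k\ge1}c_kr_k\sin(\bar\xr_k/r_k).
\end{equation}

\begin{Example}[The Lipschitz condition]
{\rm Take $c_k=1$, and let $\varpi$ be any modulus such that $\varpi(\delta)/\delta\to\infty$ as $\delta\downarrow0$. If $\|\xr-\xr'\|\le\delta$, then $|g(\xr)-g(\xr')|\le\delta(4+\#\{k:r_k>\delta\})$. This is at most $4\delta+\varpi(\delta)$ if $(r_k)$ decreases fast enough. Let $\eta_s=s$. We have $\vr(0,0)=0$. In $\vr(r^2,0\oplus_0\eta^r)$, each term with $r_k^2\ge2r^2$ is at least $e^{-1/2}r_k\sin(r/r_k)\ge r/2$, and the other terms sum to at most $3r$ in absolute value. Hence $\delta_r\vr(0,0;\eta)\to+\infty$.}
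\end{Example}

\begin{Example}[No H\"older estimate]
{\rm Take $c_k=2^{-k}$. Then $g$ is Lipschitz in $L^1(\lambda)$ for a finite measure $\lambda$ without atoms. At the constant path $w$, one has $\nabla_\xr\vr(0,w)=e^{-1/3}\sum_kc_k\cos(w/r_k)$, so that
$$
\nabla_\xr\vr(0,0)-\nabla_\xr\vr(0,\pi r_k)\ge2e^{-1/3}c_k.
$$
Since $(r_k)$ may decrease arbitrarily fast, the modulus of continuity in Theorem \ref{thm:dupire}.(ii) can be arbitrarily bad.}
\end{Example}

\begin{Example}[Atoms and jumps]
{\rm For $g=|\xr_{t_0}|$ with $0<t_0<T$, the map $\Zr$ is discontinuous at $t_0$, and $\nabla_\xr\vr(t_0,0)$ does not exist. If $g(\xr)$ is the size of the largest jump of $\xr$, then $\vr(t,\xr+w\1_{[t,T]})=|w|$ for all $t>0$ and all continuous $\xr$. Here $\Zr=0$, while Dupire's derivative exists at none of these points. So Theorem \ref{thm:dupire}.(i) is false without a condition such as \eqref{eq:J}.}
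\end{Example}

\section{A priori estimates}\label{sec:apriori}

Since $F$ is not convex, the solutions of \eqref{eq:cascade} need not be $C^2$, and we cannot differentiate the equation. We work on a scheme whose solutions are $C^1$ in all the path variables.

\subsection{A smooth monotone scheme}

The first lemma is a variant of a classical device, see \cite{MW,KT}.

\begin{Lemma}\label{lem:directions}
There are unit vectors $e_1,\dots,e_m$, the first $d$ of which form the canonical basis, and constants $0<c_0<c_1$, all depending only on $(d,\nu,L)$, with the following property. Set $\ell(\gamma):=(\gamma e_j\cdot e_j)_{j\le m}$. To each $f:\S^d\to\R$ satisfying Assumption \ref{ass:main}.{\rm(iii)}, one can associate $\tilde f:\R^m\to\R$ such that $\tilde f\circ\ell=f$, the slopes of $\tilde f$ in each variable lie in $[c_0,c_1]$, and, for two such functions,
\begin{equation}\label{eq:tilde}
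|\tilde f_1(q)-\tilde f_2(q)|\le\sup_{|\gamma|\le C|q|}|f_1(\gamma)-f_2(\gamma)|.
\end{equation}
\end{Lemma}

\begin{proof}
Cover the compact set $\{a\in\S^d:\frac\nu2I\le a\le LI\}$ by finitely many non-degenerate simplices with positive definite vertices. Let $(e_j)$ consist of the canonical basis and of an orthonormal basis of eigenvectors of each vertex. Then $\ell$ is injective, and each matrix of this set is a non-negative combination of the $e_je_j^\top$. Let $c_0:=\nu/(4m)$ and $c_1:=dL+c_0$. If $\nu I\le a\le LI$, we apply this to $a-2c_0\sum_je_je_j^\top$ and find that $a=\sum_j\alpha_je_je_j^\top$ with $\alpha_j\in[2c_0,c_1-c_0]$.

By ellipticity, $f(\gamma)-f(\gamma')\le\Tr[a(\gamma-\gamma')]$ for one such $a$. With $\Psi(q):=\sum_j\max\{c_0q_j,c_1q_j\}$ and $|q|_1:=\sum_j|q_j|$, this gives
\begin{equation}\label{eq:pucci}
f(\gamma)-f(\gamma')\le\Psi(\ell(\gamma-\gamma'))-c_0|\ell(\gamma-\gamma')|_1.
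\end{equation}
Define $\tilde f(q):=\inf_\gamma\{f(\gamma)+\Psi(q-\ell(\gamma))\}$. By \eqref{eq:pucci}, $\tilde f\circ\ell=f$, and the bounds on the slopes are inherited from $\Psi$. By \eqref{eq:pucci} again, the quantity in braces is at least $f(0)+c_0|\ell(\gamma)|_1-c_1|q|_1$. At $\gamma=0$, it is at most $f(0)+c_1|q|_1$. The infimum can thus be restricted to $|\gamma|\le C|q|$, which gives \eqref{eq:tilde}.
\end{proof}

Consider a grid $0=t_0<\dots<t_N=\theta$ whose steps $\Delta_k:=t_{k+1}-t_k$ lie in $[\Delta/2,\Delta]$, where $\Delta\le c$ is small. For $x=(x_0,\dots,x_N)\in(\R^d)^{N+1}$, we set $\|x\|_k:=\max_{i\le k}|x_i|$, and $\partial_i$ is the gradient in $x_i$. A \emph{discrete problem} is a family of $C^1$ functions $G(x)$ and $H_k(x_0,\dots,x_k,y,z,q)$, $k<N$, such that
\begin{equation}\label{eq:class}
\sum_i|\partial_iG|\le L_1,\quad\sum_i|\partial_iH_k|\le L_1(1+|z|+|q|),\quad|\partial_yH_k|+|\partial_zH_k|\le L_1,\quad c_0\le\partial_{q_j}H_k\le c_1.
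\end{equation}
In all our applications, $L_1$ depends only on $(d,\nu,L)$. We set $K:=1+|G(0)|+\max_k|H_k(0,0,0,0)|$.

Let $h:=(12mc_1\Delta)^{1/2}$ and, for $\phi:\R^d\to\R$,
$$
\Ds_j\phi:=\frac3{2h}\int_{-1}^1u\,\phi(hue_j)\,du,\quad j\le d,\qquad\Qs_j\phi:=\frac3{h^2}\int_{-1}^1\big(\phi(hue_j)-\phi(0)\big)du,\quad j\le m.
$$
These are consistent with $D\phi(0)$ and $\ell(D^2\phi(0))$. The scheme is $V_N:=G$ and
\begin{equation}\label{eq:scheme}
V_k(x_0,\dots,x_k):=\phi_k(0)+\Delta_kH_k\big(x_0,\dots,x_k,\phi_k(0),\Ds\phi_k,\Qs\phi_k\big),
\end{equation}
where $\phi_k(w):=V_{k+1}(x_0,\dots,x_k,x_k+w)$. By backward induction, each $V_k$ is $C^1$.

\subsection{The linearized chain}

The derivative of the right-hand side of \eqref{eq:scheme} with respect to $\phi_k$ is the linear form
$$
\psi\longmapsto\Big(1+\Delta_k\partial_yH_k-\frac{6\Delta_k}{h^2}\sum_j\partial_{q_j}H_k\Big)\psi(0)+\sum_{j\le m}\int_{-1}^1\Big(\frac{3\Delta_k}{h^2}\partial_{q_j}H_k+\frac{3\Delta_k}{2h}u\,\partial_{z_j}H_k\Big)\psi(hue_j)\,du,
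$$
with $\partial_{z_j}H_k:=0$ for $j>d$. By the choice of $h$, all the weights are larger than some $c>0$ when $\Delta$ is small. In particular, the scheme is monotone. We write this linear form as $\beta_k\Ps_k$, where $\beta_k:=1+\Delta_k\partial_yH_k$ and $\Ps_k$ is a probability measure that depends on $(x_0,\dots,x_k)$. It is carried by the segments $[-he_j,he_j]$, and
\begin{equation}\label{eq:kernel}
\Big|\int w\,\Ps_k(dw)\Big|\le C\Delta,\qquad\int\psi\,d\Ps_k\ge c\sum_{j\le m}\int_{-1}^1\psi(hue_j)\,du\quad\mbox{for }\psi\ge0.
\end{equation}

Let $X$ be the chain whose increment $\Delta X_k:=X_{k+1}-X_k$ has law $\Ps_k$ given $(X_0,\dots,X_k)$. We denote by $\E_k$ the expectation when $(X_0,\dots,X_k)$ is given, and omit the argument of functions that are evaluated along $X$. Burkholder's inequality gives
\begin{equation}\label{eq:moments}
\E_k\Big[\max_{k\le j\le l}|X_j-X_k|^4\Big]\le C(t_l-t_k)^2.
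\end{equation}

Set $p_k^i:=\partial_iV_k$ for $i\le k$. The discrete vertical derivative is $Z_k:=p_k^k$. Its conditional mean, its drift and its conditional variance are described by
$$
\bar Z_k:=\E_k[Z_{k+1}],\qquad b_k:=|\bar Z_k-Z_k|,\qquad\sigma_k^2:=\E_k\big[|Z_{k+1}-\bar Z_k|^2\big].
$$
Differentiating \eqref{eq:scheme} in $x_i$, we find
\begin{equation}\label{eq:tangent}
p_k^i=\beta_k\E_k\big[p^i_{k+1}+\1_{\{i=k\}}Z_{k+1}\big]+\Delta_k\partial_iH_k=:\E_k\big[p^i_{k+1}+\1_{\{i=k\}}Z_{k+1}\big]+R_k^i,
\end{equation}
and we set $\rho_k:=\sum_{i\le k}|R^i_k|$. The same kernel $\Ps_k$ appears for all $i$, which is essential below.

Note that $D\phi_k(\Delta X_k)=Z_{k+1}$. Integrating $D\phi_k-\bar Z_k$ along the segments, and using \eqref{eq:kernel} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:taylor}
\big|\phi_k(w)-\phi_k(0)-\bar Z_k\cdot w\big|\le Ch\sigma_k\quad\mbox{for all }w\in\bigcup_j[-he_j,he_j].
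\end{equation}
Since $\Qs$ vanishes on affine functions, it follows that
\begin{equation}\label{eq:Q}
\Delta_k|\Qs\phi_k|\le C\sqrt\Delta\,\sigma_k.
\end{equation}

The next lemma is the central estimate. It bounds at the same time the Lipschitz constant of the solution and the variation of its vertical derivative.

\begin{Lemma}\label{lem:energy}
For all $k\le l\le N$ and all $(x_0,\dots,x_k)$,
\begin{equation}\label{eq:energy}
\sum_{i\le k}|p_k^i|\le C,\qquad\E_k\sum_{k\le j<N}(\sigma_j^2+b_j)\le C,\qquad\E_k\sum_{k\le j<l}\rho_j\le C\sqrt{t_l-t_k},
\end{equation}
and
\begin{equation}\label{eq:source}
\E_k\Big[\Big(\sum_{k\le j<l}\Delta_j\big(1+|\Ds\phi_j|+|\Qs\phi_j|\big)\Big)^2\Big]\le C(t_l-t_k).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Lambda_j:=\sup_x\sum_i|p_j^i(x)|$. Since $|\Ds\phi_j|+h|\Qs\phi_j|\le C\Lambda_{j+1}$, all the $\Lambda_j$ are finite, by \eqref{eq:tangent} and backward induction. Fix $k<l$ and set
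$$
\tau:=t_l-t_k,\qquad\Lambda:=1+\max_{k\le j\le l}\Lambda_j,\qquad S^2:=\E_k\sum_{k\le j<l}\sigma_j^2.
$$
By \eqref{eq:class} and \eqref{eq:Q}, $\rho_j\le C\Lambda\Delta+C\sqrt\Delta\,\sigma_j$. As $(l-k)\Delta\le2\tau$, we get
\begin{equation}\label{eq:rho}
\E_k\sum_{k\le j<l}\rho_j\le C\Lambda\tau+C\sqrt\tau\,S.
\end{equation}

Let $M_j:=\sum_{i<j}|p_j^i|\in[0,\Lambda]$ be the mass of the gradient in the strict past. By \eqref{eq:tangent},
$$
|p_j^i|\le\E_j|p^i_{j+1}|+|R_j^i|\quad\mbox{for }i<j,\qquad b_j\le\E_j|p^j_{j+1}|+|R_j^j|.
$$
Adding these inequalities yields
\begin{equation}\label{eq:mass}
b_j\le\E_j[M_{j+1}]-M_j+\rho_j,\qquad\mbox{hence}\qquad\E_k\sum_{k\le j<l}b_j\le\Lambda+\E_k\sum_{k\le j<l}\rho_j.
\end{equation}
On the other hand,
$$
\E_j|Z_{j+1}|^2-|Z_j|^2=\sigma_j^2+|\bar Z_j|^2-|Z_j|^2\ge\sigma_j^2-2\Lambda b_j.
$$
Summing over $j$ and using \eqref{eq:rho}--\eqref{eq:mass}, we obtain $S^2\le C\Lambda^2+C\Lambda S$. Therefore $S\le C\Lambda$, and the left-hand side of \eqref{eq:rho} is at most $C\Lambda\sqrt\tau$.

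By \eqref{eq:tangent} again, $\sum_i|p_j^i|\le\E_j\sum_i|p^i_{j+1}|+\rho_j$. It follows that $\Lambda_k\le\Lambda_l+C\Lambda\sqrt\tau$. The same bound holds for all the indices between $k$ and $l$, so that
$$
\Lambda\le1+\Lambda_l+C\Lambda\sqrt\tau.
$$
If $C\sqrt\tau\le1/2$, this gives $\Lambda\le2(1+\Lambda_l)$. Starting from $\Lambda_N\le L_1$ and iterating over a bounded number of time intervals, we get $\max_j\Lambda_j\le C$. The rest of \eqref{eq:energy} now follows from the above bounds, and \eqref{eq:source} follows from \eqref{eq:Q}.
\end{proof}

\begin{Lemma}\label{lem:stab}
{\rm (i)} Consider two discrete problems such that $|G^1-G^0|\le\ef(x)$ and $|H^1_j-H^0_j|\le\ef(x)(1+|z|+|q|)$ for all $j$, where $\ef$ is a continuous function of $x=(x_0,\dots,x_N)$. Then
$$
|V_k^1-V_k^0|\le C\sup_{\vartheta\in[0,1]}\E^\vartheta_k\big[\ef(X)^2\big]^{1/2},
$$
where $\E^\vartheta$ refers to the chain of the convex combination with weight $\vartheta$ of the two problems.

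\noindent{\rm (ii)} For every discrete problem, $|V_k(x)|\le C(K+\|x\|_k)$ and, along the chain,
\begin{equation}\label{eq:increment}
\big|V_{j+1}-V_j-\bar Z_j\cdot\Delta X_j\big|\le C\sqrt\Delta\,\sigma_j+C\Delta(K+\|X\|_j).
\end{equation}
Moreover, for $k\le l$,
\begin{equation}\label{eq:time}
|V_l(x_0,\dots,x_k,x_k,\dots,x_k)-V_k(x_0,\dots,x_k)|\le C(K+\|x\|_k)\sqrt{t_l-t_k}.
\end{equation}
\end{Lemma}

\begin{proof}
(i) The conditions \eqref{eq:class} are stable under convex combinations. Differentiating the scheme in $\vartheta$ gives
$$
\partial_\vartheta V_j^\vartheta=\beta_j\E_j^\vartheta[\partial_\vartheta V_{j+1}^\vartheta]+\Delta_j(H_j^1-H_j^0),\qquad\partial_\vartheta V^\vartheta_N=G^1-G^0.
$$
The products of the $\beta_j$ are bounded by $e^{L_1T}$. We conclude by \eqref{eq:source} and the Cauchy--Schwarz inequality.

(ii) The problem with data $0$ and $H_j-H_j(\cdot,0,0,0)$ satisfies \eqref{eq:class} with $2L_1$, and its solution is $0$. The growth bound follows from (i) and \eqref{eq:moments}, with $\ef(x)=C(K+\|x\|_N)$. Next, $V_{j+1}-V_j=\phi_j(\Delta X_j)-\phi_j(0)-\Delta_jH_j$, so that \eqref{eq:increment} follows from \eqref{eq:taylor}, \eqref{eq:Q} and the growth bound. Summing \eqref{eq:increment} and using \eqref{eq:kernel}, \eqref{eq:moments} and \eqref{eq:energy}, we get $|\E_k[V_l]-V_k|\le C(K+\|x\|_k)\sqrt{t_l-t_k}$. Since $V_l$ is $C$-Lipschitz for $\|\cdot\|_l$, \eqref{eq:time} follows from \eqref{eq:moments}.
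\end{proof}

\subsection{Convergence of the approximations}\label{subsec:conv}

Let $P=(F,g)$ be a cylindrical problem whose nodes belong to the grid $(t_k)$. Let $\tilde F$ be obtained by applying Lemma \ref{lem:directions} to $\gamma\mapsto F(\cdot,\gamma)$. We view $g$ and $\tilde F(t_k,\cdot)$ as functions of $x$, through the linear interpolation $\hat x$ of $(0,x_1,\dots,x_N)$. We then convolve them, in each of the variables $x_i,y,z,q$, with a fixed smooth probability kernel rescaled to have its support in the ball of radius $\Delta$.

By \eqref{eq:tilde}, the resulting functions $(G,H_k)$ form a discrete problem, with $K\le CK(P)$. They depend on $x$ only through its values at the nodes of $P$, and they differ from $g$ and $\tilde F(t_k,\cdot)$ by at most $C\Delta$ and $C\Delta(1+|z|+|q|)$. We call this the \emph{discretization} of $P$.

\begin{Lemma}\label{lem:conv}
Let $u$ be the solution of the cylindrical problem $P$, and let $\eta\in\Cc_\theta$. If $\Delta\to0$ and $t_k\to s$, then $V_k(\eta_{t_0},\dots,\eta_{t_k})\to u(s,\eta)$.
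\end{Lemma}

\begin{proof}
For $\tau_i<t_k\le\tau_{i+1}$, $V_k$ is a function of the values at $\tau_0,\dots,\tau_i$ and of the current value $x_k$. By Lemmas \ref{lem:energy} and \ref{lem:stab}, these functions have linear growth, are Lipschitz in space and are locally $1/2$-H\"older in time, uniformly in $\Delta$. Along a subsequence, they converge locally uniformly to continuous functions $u_i$. These satisfy the terminal condition and, by \eqref{eq:time}, the matching conditions at the nodes. The scheme is monotone, and it is consistent with \eqref{eq:cascade} because $\tilde F(\cdot,\ell(\gamma))=F(\cdot,\gamma)$. By the argument of Barles and Souganidis \cite{BS}, each $u_i$ is a viscosity solution of \eqref{eq:cascade}. Uniqueness identifies the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Let $P$ and $P'$ be cylindrical and $\big(\delta+M\osc(\cdot,\varrho)\big)$-close, with $0<\varrho\le1$. Discretize them on a grid that contains the nodes of both, with $\Delta\le\varrho$. By \eqref{eq:tilde}, Lemma \ref{lem:stab}.(i) applies with $\ef(x)=C(\delta+\Delta+M\osc(\hat x,\varrho))$. Splitting $[0,\theta]$ into blocks of length of order $\varrho$, we deduce from \eqref{eq:moments} that $\E[\osc(\hat X,\varrho)^4]\le C\varrho$ when $X_0=0$. Letting $\Delta\to0$, we obtain
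$$
|\Vc(P)-\Vc(P')|\le C\big(\delta+M\varrho^{1/4}\big).
$$
This shows that $\Vc(P^n)$ is a Cauchy sequence whose limit does not depend on the approximating sequence. In particular, \eqref{eq:flow} holds. Applied with $M=0$ to the frozen problems \eqref{eq:frozen}, the same estimate gives (i), and hence the first part of \eqref{eq:lip}. The second part follows from \eqref{eq:time}, Lemma \ref{lem:conv} and \eqref{eq:flow}.
\end{proof}

\section{Proof of the regularity results}\label{sec:proofs}

\subsection{Everywhere differentiability}

We first show that the solution of a discrete problem is almost linear along its chain, and that the chain can follow any path. From now on, the chain starts from $X_0=0$, and
$$
\mu_{k,l}:=\E\sum_{k\le j<l}(\sigma_j^2+b_j).
$$
By Lemma \ref{lem:energy}, $\mu_{0,N}\le C$. Moreover, $|\E[Z_l]-\E[Z_k]|\le\mu_{k,l}$.

\begin{Lemma}\label{lem:linear}
For all $k<l$,
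$$
\E\big|V_l-V_k-Z_k\cdot(X_l-X_k)\big|\le C\sqrt{(t_l-t_k)\mu_{k,l}}+CK(t_l-t_k).
$$
\end{Lemma}

\begin{proof}
For $k\le j<l$, $\bar Z_j-Z_k$ is the sum of the martingale term $\sum_{k\le i<j}(Z_{i+1}-\bar Z_i)$ and of a term bounded by $\sum_{k\le i\le j}b_i$. It is also bounded by $C$. Hence
$$
|\bar Z_j-Z_k|^2\le2\Big|\sum_{k\le i<j}(Z_{i+1}-\bar Z_i)\Big|^2+C\sum_{k\le i\le j}b_i,
$$
and $\E|\bar Z_j-Z_k|^2\le C\mu_{k,l}$. We split $\Delta X_j$ into its conditional mean, which is at most $C\Delta$, and a martingale increment, which is at most $2h$. This gives
$$
\E\Big|\sum_{k\le j<l}(\bar Z_j-Z_k)\cdot\Delta X_j\Big|\le C\sqrt{(t_l-t_k)\mu_{k,l}}.
$$
It remains to sum \eqref{eq:increment} over $j$ and to use the Cauchy--Schwarz inequality.
\end{proof}

\begin{Lemma}\label{lem:tube}
Let $R\ge1$ and $\eps,r\in(0,1]$. Let $y_0,\dots,y_N\in\R^d$ satisfy $|y_{n+1}-y_n|\le R\Delta/r$, and let $k<l$ be such that $t_l-t_k\le2r^2$. If $\Delta$ is small enough, depending on $(R,\eps,r)$, then, for every value of $(X_0,\dots,X_k)$,
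$$
\P_k\Big[\max_{k\le n\le l}|(X_n-X_k)-(y_n-y_k)|<\eps r\Big]\ge e^{-CR^2/\eps^2}.
$$
\end{Lemma}

\begin{proof}
Set $Y_n:=(X_n-X_k-y_n+y_k)/(\eps r)$ and $\iota:=\Delta/(\eps r)^2$. By \eqref{eq:kernel}, for small $\Delta$, the conditional mean of $Y_{n+1}-Y_n$ is at most $CR\iota$, and its conditional second moment matrix lies between $c\iota I$ and $C\iota I$. Let $\chi(\xi):=(1-|\xi|^2)^+$ and $\psi:=\chi^3$. Then $D\psi=-6\chi^2\xi$, and $D^2\psi=24\chi\,\xi\xi^\top-6\chi^2I$ is Lipschitz. By Taylor's formula, with $\chi=\chi(Y_n)$,
$$
\E_n[\psi(Y_{n+1})]-\psi(Y_n)\ge\iota\big(c\chi(1-\chi)-CR\chi^2\big)-O(\Delta^{3/2})\ge-CR^2\iota\,\psi(Y_n)-O(\Delta^{3/2}).
$$
Here the second step is Young's inequality, and the $O(\cdot)$ terms depend on $(R,\eps,r)$. Let $U_n$ be the $\E_k$-expectation of $\psi(Y_n)$ on the event $\{|Y_j|<1\mbox{ for }k\le j\le n\}$. Since $\psi$ vanishes outside of the open unit ball,
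$$
U_k=1,\qquad U_{n+1}\ge(1-CR^2\iota)U_n-O(\Delta^{3/2}).
$$
There are at most $4r^2/\Delta$ steps, so that $U_l\ge e^{-CR^2/\eps^2}-O(\sqrt\Delta)$. As $\psi\le1$, the result follows upon increasing $C$.
\end{proof}

Combining the two lemmas, we obtain a deterministic estimate on $\vr$, in which one monotone function controls all the scales.

\begin{Proposition}\label{prop:key}
Fix $(t,\xr)\in[0,T)\x\Om$. There are a non-decreasing function $\mu:(0,T-t]\to[0,C]$ and a function $\bar z:(0,T-t]\to\R^d$ such that
\begin{equation}\label{eq:BV}
|\bar z|\le C,\qquad|\bar z(s')-\bar z(s)|\le\mu(s')-\mu(s)\quad\mbox{for }s\le s',
\end{equation}
and
\begin{equation}\label{eq:key}
\big|\delta_r\vr(t,\xr;\eta)-\bar z(ar^2)\cdot\eta_1\big|\le C\eps+C(R+\|\xr\|)\sqrt a+e^{CR^2/\eps^2}\Big(\sqrt{\mu(r^2)-\mu(ar^2)}+(1+\|\xr\|)r\Big)
\end{equation}
for all $a,\eps\in(0,1)$, $0<r^2\le1\wedge(T-t)$, $R\ge1$ and all $R$-Lipschitz paths $\eta\in\Cc_1$.
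\end{Proposition}

\begin{proof}
(i) Consider the discretization of the frozen problem \eqref{eq:frozen} associated to a grid $\pi$. Here $K\le C(1+\|\xr\|)$. Let $k(s)$ be the first index such that $t_k\ge s$. The functions $s\mapsto\mu_{0,k(s)}$ and $s\mapsto\E[Z_{k(s)}]$ satisfy \eqref{eq:BV}, and the first one is non-decreasing and bounded by $C$. We let $\Delta\to0$, and then $|\pi|\to0$. By Helly's theorem, we can do so along subsequences for which both functions converge at every point. This defines $\mu$ and $\bar z$, independently of $(a,\eps,r,\eta)$.

(ii) Let $k:=k(ar^2)$, $l:=k(r^2)$ and $y_n:=\eta^r_{t_n}$. Set $B:=\max_{n\le k}(|X_n|+|y_n|)$ and, for $x\in(\R^d)^{N+1}$,
$$
\Ec(x):=V_l(x)-V_k(x)-Z_k(X_0,\dots,X_k)\cdot(x_l-x_k).
$$
On the event of Lemma \ref{lem:tube}, $\|X-y\|_l\le\eps r+B$. By Lemma \ref{lem:energy}, we have on this event
$$
|\Ec(y)|\le|\Ec(X)|+C(\eps r+B).
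$$
Now $\Ec(y)$ and $B$ depend only on $(X_0,\dots,X_k)$. Integrating over the event under $\P_k$, and dividing by its probability, we get
$$
|\Ec(y)|\le C(\eps r+B)+e^{CR^2/\eps^2}\,\E_k|\Ec(X)|.
$$
We take expectations, and use $\E[B]\le C\sqrt{t_k}+Rt_k/r$ together with Lemma \ref{lem:linear}. For small $\Delta$,
\begin{align*}
\big|V_l(y)-V_k(y)-\E[Z_k]\cdot(y_l-y_k)\big|\le\;&C\big(\eps r+\sqrt{t_k}+Rt_k/r\big)+e^{CR^2/\eps^2}\big(r\sqrt{\mu_{k,l}}+Kr^2\big).
\end{align*}

(iii) By Lemma \ref{lem:conv} and \eqref{eq:flow}, the left-hand side converges along the subsequences of (i) to
$$
\big|\vr(t+r^2,\xr\oplus_t\eta^r)-\vr(t+ar^2,\xr\oplus_t\eta^r)-r\,\bar z(ar^2)\cdot(\eta_1-\eta_a)\big|.
$$
Finally, $|\eta_a|\le Ra$, and $|\vr(t+ar^2,\xr\oplus_t\eta^r)-\vr(t,\xr)|\le C(R+\|\xr\|)\sqrt a\,r$ by \eqref{eq:lip}. Dividing by $r$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
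(i) By \eqref{eq:BV}, the limit $\Zr(t,\xr):=\bar z(0+)$ exists. Letting $a\downarrow0$ in \eqref{eq:key}, we obtain
$$
\big|\delta_r\vr(t,\xr;\eta)-\Zr(t,\xr)\cdot\eta_1\big|\le C\eps+e^{CR^2/\eps^2}\Big(\sqrt{\mu(r^2)-\mu(0+)}+(1+\|\xr\|)r\Big).
$$
We let $r\downarrow0$, and then $\eps\downarrow0$. This proves the convergence for each Lipschitz path $\eta$. Such paths are dense in $\Cc_1$, and the maps $\eta\mapsto\delta_r\vr(t,\xr;\eta)$ are $C$-Lipschitz by \eqref{eq:lip}. The convergence is therefore uniform on compact sets. Since \eqref{eq:main} characterizes $\Zr$, this map is non-anticipative.

(ii) By the same argument, we may assume that $\Kc$ consists of $R$-Lipschitz paths, for some $R$. Choose $\eps$ and $a=4^{-n}$ such that the first two terms on the right-hand side of \eqref{eq:key} sum to at most $\eps_0/2$. There is then $\delta>0$, which depends only on the same quantities as $N_0$, such that the required bound holds at $r=2^{-j}$ unless $2^{-j}\ge\delta$ or $\mu(4^{-j})-\mu(4^{-j-n})\ge\delta$. These increments sum to at most $nC$. The second case thus occurs at most $nC/\delta$ times.
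\end{proof}

\subsection{The It\^o formula}

\begin{proof}[Proof of Theorem \ref{thm:ito}]
By \eqref{eq:lip}, the processes $\vr(\cdot,X)$ and $\delta_r\vr(\cdot,X;\eta)$ are continuous and adapted. By \eqref{eq:main}, $\zeta:=\Zr(\cdot,X)$ is predictable. We define $A$ by \eqref{eq:ito}.

Write $X=X_0+M+B$, where $M$ is a local martingale, $B$ has finite variation, and $d\,\Tr\langle M\rangle_s=\alpha_sds$ with $\alpha$ predictable. By localization, we can assume that $X$, $\int_0^T\alpha_sds$ and the variation of $B$ are bounded. Let
$$
M^n:=\int_0^\cdot\1_{\{\alpha_s\le n\}}dM_s,\qquad N^n:=X-X_0-M^n.
$$
With $r:=\sqrt\eps$, define the random path $\eta^{s,r}\in\Cc_1$ by $\eta^{s,r}_u:=(M^n_{s+r^2u}-M^n_s)/r$. By \eqref{eq:lip}, $|A_{s+\eps}-A_s|\le I^1_s+I^2_s+I^3_s$, where
\begin{align*}
I^1_s&:=r\big|\delta_r\vr(s,X;\eta^{s,r})-\zeta_s\cdot\eta^{s,r}_1\big|,\qquad I^2_s:=\Big|\int_s^{s+\eps}(\zeta_u-\zeta_s)\cdot dM^n_u\Big|,\\
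I^3_s&:=C\sup_{u\le\eps}|N^n_{s+u}-N^n_s|+\Big|\int_s^{s+\eps}\zeta_u\cdot dN^n_u\Big|.
\end{align*}
We estimate $J^i_\eps:=\eps^{-1}\E\int_0^{T-\eps}|I^i_s|^2ds$ for fixed $n$.

Since $\E|\eta^{s,r}_u-\eta^{s,r}_{u'}|^4\le Cn^2|u-u'|^2$, the laws of the $\eta^{s,r}$ are tight in $\Cc_1$. As \eqref{eq:main} holds at $(s,X(\omega))$ for every $\omega$, we deduce that $I^1_s/r\to0$ in probability, for each $s<T$. By \eqref{eq:lip}, $I^1_s/r\le C(1+\|X\|+\|\eta^{s,r}\|)$, which is bounded in $L^4$ uniformly in $(s,r)$. Hence $J^1_\eps\to0$.

By It\^o's isometry and the continuity of translations in $L^2([0,T])$,
$$
J^2_\eps\le\frac n\eps\int_0^\eps\E\int_0^{T-\eps}|\zeta_{s+u}-\zeta_s|^2ds\,du\longrightarrow0.
$$

Finally, let $|B|$ be the variation process of $B$. The contribution of $B$ to $J^3_\eps$ is at most $C\E[|B|_T\,\osc(|B|,\eps)]$, which goes to $0$. By Doob's inequality, the contribution of $M-M^n$ is at most $C\E\int_0^T\alpha_s\1_{\{\alpha_s>n\}}ds$. Letting $\eps\to0$ and then $n\to\infty$ shows that $A$ has zero quadratic variation.

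Under the conditions of the last assertion, $A$ is a continuous local supermartingale. The martingale part of its Doob--Meyer decomposition has zero quadratic variation, and therefore vanishes.
\end{proof}

\subsection{Dupire's vertical derivative}

\begin{proof}[Proof of Theorem \ref{thm:dupire}.{\rm(i)}]
Fix $\vartheta\in(0,1)$. For small $w\ne0$, set $r:=\vartheta|w|$ and $\delta:=r^2$. Then $\xr^{w,\delta}=\xr\oplus_t\eta^r$, where $\eta_s:=sw/r$ stays in a compact subset of $\Cc_1$ as $w\to0$. Using successively \eqref{eq:lip}, Proposition \ref{prop:exist}.(i) with \eqref{eq:J}, and \eqref{eq:main}, we get
\begin{align*}
|\vr(t,\xr+w\1_{[t,T]})-\vr(t+\delta,\xr^{w,0})|&\le C(1+\|\xr\|)\vartheta|w|,\\
|\vr(t+\delta,\xr^{w,0})-\vr(t+\delta,\xr^{w,\delta})|&\le C\kappa(\delta)|w|,\\
\vr(t+\delta,\xr^{w,\delta})-\vr(t,\xr)-\Zr(t,\xr)\cdot w&=o(|w|).
\end{align*}
We add these relations, divide by $|w|$, and let $w\to0$ and then $\vartheta\to0$.
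\end{proof}

For continuity, we need to know that the slope $\bar z$ of Proposition \ref{prop:key} settles down uniformly in the base point.

\begin{Lemma}\label{lem:window}
Let \eqref{eq:noatom} hold and $t\ge T_1$. If $0<s<s'$ and $t+2s'<T_2$, then
$$
|\bar z(s')-\bar z(s)|\le C\big(\kappa(2s')+\sqrt{s'}\big).
$$
\end{Lemma}

\begin{proof}
We use the discrete problems of the proof of Proposition \ref{prop:key}, with $|\pi|+\Delta\le s'$. Let $k:=k(s)$, $l:=k(s')$ and $w_j:=\sum_{k\le i<l}p_j^i$ for $j\ge l$. For $k\le j<l$, \eqref{eq:tangent} gives
$$
\sum_{i=k}^jp^i_j=\E_j\sum_{i=k}^{j+1}p^i_{j+1}+\sum_{i=k}^jR^i_j.
$$
By \eqref{eq:energy}, it follows that $|\E[Z_k]-\E[Z_l]-\E[w_l]|\le C\sqrt{s'}$. For $j\ge l$, \eqref{eq:tangent} gives
\begin{equation}\label{eq:w}
w_j=\beta_j\E_j[w_{j+1}]+\Delta_j\sum_{k\le i<l}\partial_iH_j,\qquad w_N=\sum_{k\le i<l}\partial_iG.
\end{equation}

Let $s'':=t_l+|\pi|\le2s'$. Adding the same vector to $x_k,\dots,x_{l-1}$ changes the path $\xr\oplus_t\Pi\hat x$ only on $[t,t+s'')$, and by at most the norm of this vector. The same is true for the stopped paths that enter \eqref{eq:frozen} at the times $t_j\ge s''$. By \eqref{eq:noatom} and \eqref{eq:tilde}, and since convolution preserves bounds on directional derivatives,
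$$
\Big|\sum_{k\le i<l}\partial_iG\Big|\le\kappa(2s'),\qquad\Big|\sum_{k\le i<l}\partial_iH_j\Big|\le C\kappa(2s')(1+|z|+|q|)\quad\mbox{if }t_j\ge s''.
$$
The indices with $t_l\le t_j<s''$ cover a time interval of length at most $s'$, and we use \eqref{eq:class} for them. Then \eqref{eq:w} and \eqref{eq:source} give $\E|w_l|\le C(\kappa(2s')+\sqrt{s'})$. It remains to pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dupire}.{\rm(ii)}]
The paths $\xr^{w,0}\oplus_{t+\delta}\eta$ and $\xr^{w,\delta}\oplus_{t+\delta}\eta$ coincide outside of $[t,t+\delta)$, and their distance is at most $|w|$. Thus \eqref{eq:noatom} implies \eqref{eq:J}, and $\nabla_\xr\vr=\Zr$ on $[T_1,T_2)\x\Om$.

Fix $\eps_0>0$ and a unit vector $e$, and take $\eta_s:=se$ and $R=1$ in \eqref{eq:key}. Choose $\eps$ and $a$ such that $C\eps+C(1+K)\sqrt a\le\eps_0$. Then choose $r_0\le1$ and an integer $n$ such that $T_2'+2r_0^2<T_2$ and
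$$
C\big(\kappa(2r_0^2)+r_0\big)\le\eps_0,\qquad e^{C/\eps^2}\Big(\sqrt{2C/n}+(1+K)r_0\Big)\le\eps_0.
$$
Let $(t,\xr)$ and $(t',\xr')$ belong to $[T_1,T_2']\x\{\|\xr\|\le K\}$, and let $\mu$ and $\mu'$ be the associated functions. Since $\mu+\mu'\le2C$, there is one scale $r$ among the $a^{j/2}r_0$, $0\le j<n$, for which the increment of $\mu+\mu'$ between $ar^2$ and $r^2$ is at most $2C/n$. By \eqref{eq:key} and Lemma \ref{lem:window}, $|\delta_r\vr(\cdot\,;\eta)-\Zr\cdot e|\le3\eps_0$ at both points. Therefore
$$
|(\Zr(t,\xr)-\Zr(t',\xr'))\cdot e|\le6\eps_0+|\delta_r\vr(t,\xr;\eta)-\delta_r\vr(t',\xr';\eta)|.
$$
As $r\ge a^{n/2}r_0$, it follows from \eqref{eq:lip} that the last term is at most $\eps_0$ as soon as $|t-t'|+\|\xr_{t\wedge}-\xr'_{t'\wedge}\|$ is below a threshold that depends neither on the two points nor on $e$.
\end{proof}

\end{document}
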